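\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage[english]{babel}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title[On the geography of toroidal compactifications]{On the geography of toroidal compactifications of complex hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\pagestyle{headings}
\begin{abstract}
We prove that every rational number in $[5/3,3)$ is the Chern slope
of a smooth toroidal compactification of a complex hyperbolic
surface, with ample canonical class if the slope is at least two. We
also construct such compactifications of arbitrarily large volume
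whose boundary consists of four elliptic curves of self-intersection
$-1$. Consequently, ball quotient compactifications asymptotically
fill the whole region of nonnegative signature in the geography of
surfaces of general type, at every positive distance from the
Bogomolov-Miyaoka-Yau line.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The geography problem asks which pairs of Chern numbers occur in a
given class of complex surfaces. For minimal surfaces of general
type, Sommese \cite{Som} showed that the slope $c^{2}_{1}/c_{2}$
takes every rational value in $[1/5,3]$, and Chen \cite{Chen}
realized all admissible pairs with $K^{2}\leq9\chi-347$. Roulleau and
Urz\'ua \cite{RU} proved that the slopes of simply connected surfaces
are dense in $[2,3]$. Compact ball quotients occupy only the line
$c^{2}_{1}=3c_{2}$.

For ball quotients with cusps the problem is more interesting. Their
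toroidal compactifications lie strictly below this line, at a
distance measured by the self-intersection of the boundary. The pairs
so obtained are rigid, and the usual device of branching along a
moving curve is not available, since no branching is allowed in the
interior.

The first explicit examples are blow ups of Abelian surfaces, due to
Hirzebruch \cite{Hir} and Holzapfel \cite{Hol1}, \cite{Hol2}. Di
Cerbo \cite{DC} characterized Hirzebruch's example as the only one of
Euler number one which is not birational to a bi-elliptic surface. Di
Cerbo and Stover completed this classification \cite{DS2}, and showed
that bi-elliptic examples attain every Euler number \cite{DS1}. All
these surfaces have slope $-1$. At the other extreme, principal
congruence subgroups give sequences of slopes tending to three, as do
the rigid surfaces of Stover and Urz\'ua \cite{SU}. Finally, Deraux
and Stover \cite{DeS} constructed surfaces with one cusp, in a family
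where the self-intersection of the boundary is proportional to the
volume.

Two questions are left open by these works. Do the slopes of toroidal
compactifications fill an interval? Does the topology of the boundary
bound the volume? We answer the first affirmatively and the second
negatively. Together, the two answers determine asymptotically the
geography of toroidal compactifications of nonnegative signature.

The paper is organized as follows. Section \ref{prelim} states the
results and collects two facts about coverings. In Section
\ref{slope} we exhibit a pencil on Holzapfel's surface with three
fibers which are multiple away from the boundary. This allows us to
use Sommese's idea of varying the slope by base change \cite{Som}
without leaving the class of ball quotients. The pencil is modeled on
the forgetful maps between Deligne-Mostow quotients studied in
\cite{Der}. In Section \ref{boundary} we construct coverings of
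Hirzebruch's surface with constant boundary. The method of extracting
roots along an arrangement is classical, see \cite{Hir}, \cite{Urz},
and nilpotent quotients of such lattices were exploited by Stover and
Toledo \cite{ST}. Our contribution there is a choice of
multiplicities which keeps every cusp connected. Section
\ref{conclusion} completes the proofs and describes what remains
open.

\subsection{Preliminaries and main results}\label{prelim}

By a \emph{toroidal compactification} we mean the pair $(X,D)$
associated to a torsion free non-uniform lattice
$\Gamma\subset\textrm{PU}(2,1)$ whose parabolic elements are
unipotent, see \cite{Mok}. Thus $X$ is a smooth projective surface,
$D$ is a disjoint union of smooth elliptic curves of negative
self-intersection, and $X\backslash D=\mathcal{H}^{2}/\Gamma$. The
volume is proportional to $c_{2}(X)$, which is also the Euler number
of $X\backslash D$.

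Proportionality \cite{Mum} gives $(K_{X}+D)^{2}=3c_{2}(X)$, while
$(K_{X}+D)\cdot D=0$ by adjunction. Let $\chi=\chi(\mathcal{O}_{X})$
and define
\begin{align}\notag
\delta(X)=9\chi-K^{2}_{X},\qquad \nu(X)=-D^{2}/c_{2}(X).
\end{align}
By Noether's formula,
\begin{align}\label{basic}
-D^{2}=3c_{2}-c^{2}_{1}=4\delta,\qquad c_{2}=3\chi+\delta,\qquad
c^{2}_{1}/c_{2}=3-\nu.
\end{align}
In particular, the slope is less than three and $-D^{2}$ is a
positive multiple of four. The signature of $X$ is $\chi-\delta$, and
it is nonnegative exactly when the slope is at least two.

\begin{main}\label{first}
Every rational number $s\in[5/3,3)$ is the slope $c^{2}_{1}/c_{2}$ of
a toroidal compactification $(X,D)$. If $s\geq2$, then $X$ can be
chosen with ample canonical class.
\end{main}

The next result shows that the boundary does not control the volume,
even when $-D^{2}$ is as small as possible.

\begin{main}\label{second}
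Let $r\geq2$ be an integer such that $-1$ is a square modulo $r$.
There is a toroidal compactification $(X,D)$ with $K_{X}$ ample and
$c_{2}(X)=r^{2}$, for which $D$ consists of four curves of
self-intersection $-1$. More generally, for every $\delta\geq1$ there
is a toroidal compactification with $K_{X}$ ample and
\begin{align}\notag
\chi=\delta(r^{2}-1)/3,\qquad K^{2}_{X}=9\chi-\delta.
\end{align}
\end{main}

Hence the closed $3$-manifold which bounds Hirzebruch's surface of
minimal volume also bounds complex hyperbolic surfaces of arbitrarily
large volume. The case $r=2$ goes back to Polizzi, Rito and Roulleau
\cite{PRR}. The case $r=5$ gives $\chi=8$ and $K^{2}=71$.

These two theorems imply that, up to a vanishing relative error in
both $\chi$ and $\delta$, every pair of invariants of nonnegative
signature below the Bogomolov-Miyaoka-Yau line belongs to a toroidal
compactification.

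\begin{main}\label{third}
For every $\varepsilon>0$ there is a constant $\chi_{0}$ with the
following property. For all integers $\chi\geq\chi_{0}$ and
$1\leq\delta\leq\chi$, there is a toroidal compactification $(X,D)$
with $K_{X}$ ample and
\begin{align}\notag
|\chi(\mathcal{O}_{X})-\chi|\leq\varepsilon\chi,\qquad
|\delta(X)-\delta|\leq\varepsilon\delta.
\end{align}
\end{main}

All our surfaces are obtained from two known ones by passing to
finite index subgroups. Let $(Z,B)$ be a toroidal compactification. A
\emph{covering} $\pi:(X,D)\rightarrow(Z,B)$ is the normalization of
$Z$ in a connected finite \'etale cover of $Z\backslash B$, with
$D=\pi^{-1}(B)$. Since $B$ is smooth, $\pi$ has the local form
$(x,y)\mapsto(x^{r},y)$ along $D$, and $(X,D)$ is the toroidal
compactification of the cover.

\begin{fact}\label{cover}
Let $\pi:(X,D)\rightarrow(Z,B)$ be a covering of degree $d$. Then
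$c_{2}(X)=d\,c_{2}(Z)$. If a component $D'$ of $D$ has degree $a$
over a component $B'$ of $B$, and $\pi$ has ramification index $r$
along $D'$, then $(D')^{2}=\frac{a}{r}(B')^{2}$. If all the
components over $B'$ have the same index $r$, their
self-intersections add up to $\frac{d}{r^{2}}(B')^{2}$.
\end{fact}

\begin{proof}
The Euler number of the interior is multiplicative. The projection
formula gives $r(D')^{2}=\pi^{*}B'\cdot D'=a(B')^{2}$. Finally, the
products $ar$ over $B'$ add up to $d$.
\end{proof}

Consider a finite union of smooth elliptic curves in an Abelian
surface $A$, not all disjoint, such that exactly four of the curves
pass through each intersection point. Let $Z$ be the blow up of $A$
at the intersection points, $E$ the sum of the exceptional curves,
and $B$ the proper transform of the arrangement. Then $(Z,B)$ is a
toroidal compactification. This is Holzapfel's criterion \cite{Hol2},
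a consequence of the equality case of the logarithmic
Bogomolov-Miyaoka-Yau inequality \cite{TY}. We say that such a pair
is of \emph{Abelian type}.

\begin{fact}\label{ample}
Let $\pi:(X,D)\rightarrow(Z,B)$ be a covering of a pair of Abelian
type, with ramification index at least two along every component of
$D$. Then $K_{X}$ is ample. Moreover, $X$ has connected \'etale
covers of every degree.
\end{fact}

\begin{proof}
We have $K_{Z}=E$. The divisor $N=E+\frac{1}{2}B$ has degree one on
each exceptional curve, and degree $-\frac{1}{2}(B')^{2}>0$ on each
component $B'$ of $B$. Every other curve meets $E\cup B$, because the
arrangement is an ample divisor on $A$. So $N$ is positive on all
curves. If $r_{i}$ is the ramification index along $D_{i}$, the
equality $K_{X}+D=\pi^{*}(K_{Z}+B)$ reads
\begin{align}\notag
K_{X}=\pi^{*}N+\sum_{i}(r_{i}/2-1)D_{i}.
\end{align}
This is a nonzero effective $\qq$-divisor, positive on each curve not
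contained in $D$. Also $K_{X}\cdot D_{i}=-D^{2}_{i}>0$. Hence
$K^{2}_{X}>0$, and Nakai's criterion applies. Since $X$ maps onto
$A$, its first Betti number is positive, and the last assertion
follows.
\end{proof}

\section{The case of prescribed slope}\label{slope}

Let $F=\cc/\zz[i]$, with nonzero two-torsion points $P=(1+i)/2$,
$Q_{1}=1/2$ and $Q_{2}=i/2$. On $A=F\times F$, with coordinates
$(z,w)$, Holzapfel's arrangement \cite{Hol2} consists of the eight
curves
\begin{align}\notag
T_{k}:\ w=i^{k}z\quad(0\leq k\leq3),\qquad V_{a}:\ z=Q_{a},\qquad
H_{a}:\ w=Q_{a}\quad(a=1,2).
\end{align}
It has six intersection points. The points $(0,0)$ and $(P,P)$ lie on
the four curves $T_{k}$. The point $(Q_{a},Q_{b})$ lies on $V_{a}$
and $H_{b}$, and also on $T_{0}$, $T_{2}$ if $a=b$ and on $T_{1}$,
$T_{3}$ if $a\neq b$. Let $(Z,B)$ be the associated pair of Abelian
type. We keep the same names for the proper transforms, and we write
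$T=\sum T_{k}$, $V=V_{1}+V_{2}$ and $H=H_{1}+H_{2}$. Then
\begin{align}\label{numbers}
c_{2}(Z)=6,\qquad T^{2}_{k}=-4,\qquad V^{2}=H^{2}=-4.
\end{align}

\begin{lemma}\label{pencil}
There is a morphism $f:Z\rightarrow\pp_{1}$ with connected fibers
such that
\begin{align}\notag
f^{*}(0)=2V+4W_{0},\qquad f^{*}(\infty)=2H+4W_{\infty},\qquad
f^{*}(1)=T+4W_{1},
\end{align}
where $W_{0}$, $W_{\infty}$ and $W_{1}$ are smooth curves not
contained in $B$.
\end{lemma}

\begin{proof}
Let $u:F\rightarrow\pp_{1}$ be the quotient by multiplication by $i$,
normalized so that its divisor is $2(Q_{1})+2(Q_{2})-4(0)$. Set
\begin{align}\notag
f(z,w)=u(z)/u(w).
\end{align}
On $A$, the divisor of zeros of $f$ is $2V+4\{w=0\}$ and the divisor
of poles is $2H+4\{z=0\}$. They meet only at $(0,0)$ and at the four
points $(Q_{a},Q_{b})$. At these points, in suitable local
coordinates, $f$ is a unit times $(x/y)^{4}$ or $(x/y)^{2}$
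respectively. Therefore $f$ is a morphism on $Z$, non-constant on the
five corresponding exceptional curves. This proves the first two
formulas, with $W_{0}$ and $W_{\infty}$ the proper transforms of
$\{w=0\}$ and $\{z=0\}$.

Since $u$ is a Galois cover, the divisor of zeros of $f-1$ on $A$ is
the reduced sum of the graphs $T_{k}$. The function $f$ is regular at
$(P,P)$, where this divisor has multiplicity four. The third formula
follows, with $W_{1}$ the exceptional curve over $(P,P)$. The fiber
$f^{*}(1)$ is connected and has a component of multiplicity one, so
the finite part of the Stein factorization of $f$ has degree one.
\end{proof}

Let us call a finite map $\varphi:C\rightarrow\pp_{1}$ from a smooth
connected curve \emph{admissible} if it is branched only over
$\{0,1,\infty\}$, with ramification index $4$ at all the points over
$0$ and $\infty$, and index $1$, $2$ or $4$ at the points over $1$.

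\begin{lemma}\label{change}
Let $\varphi$ be admissible of degree $d$, with $n_{e}$ points of
index $e$ over $1$. The normalization $X$ of $Z\times_{\pp_{1}}C$ is
a covering of $(Z,B)$, and
\begin{align}\label{formula}
c_{2}(X)=6d,\qquad -D^{2}=2d+(16n_{1}+8n_{2}+4n_{4}).
\end{align}
The term $2d$ is the contribution of the components over $V+H$, and
each $T_{k}$ accounts for one quarter of the term in parentheses. If
$n_{1}=0$, the ramification index along each component of $D$ is $2$
or $4$.
\end{lemma}

\begin{proof}
The fibers of $f$ are connected, so $X$ is connected and has degree
$d$ over $Z$. By Lemma \ref{pencil}, at a point of $Z\backslash B$
lying over $0$, $1$ or $\infty$, a local parameter of $\pp_{1}$ pulls
back to $y^{4}$ for a local coordinate $y$. The fiber product is
there given by $t^{e}=y^{4}$. As $e$ divides four, its normalization
is the disjoint union of the graphs $t=\zeta y^{4/e}$ with
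$\zeta^{e}=1$. Hence $X\rightarrow Z$ is \'etale over
$Z\backslash B$.

Let $B'$ be a component of $B$, of multiplicity $m$ in its fiber, and
let $p\in C$ be a point of index $e$ over $f(B')$. The local equation
$t^{e}=x^{m}$ shows that the components of $D$ over $B'$ and $p$ have
ramification index $r=e/\gcd(e,m)$, and that they account for $e$
sheets in total. By Fact \ref{cover}, their self-intersections add up
to $\frac{e}{r^{2}}(B')^{2}$. Now use (\ref{numbers}). Each of the
$d/2$ points over $0$ and $\infty$ has $e=4$ and $r=2$, and
contributes $4$ to $-D^{2}$. A point over $1$ has $r=e$, and
contributes $4/e$ for each $T_{k}$.
\end{proof}

We now produce admissible maps in which the proportions of the
different indices vary freely.

\begin{lemma}\label{families}
Let $n\geq1$.
\begin{itemize}
\item[(i)] For $0\leq j\leq n$ there is an admissible map with
\begin{align}\notag
d=8n,\quad n_{1}=0,\quad n_{2}=4(n-j),\quad n_{4}=2j.
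\end{align}
\item[(ii)] For $0\leq j\leq4n$ there is an admissible map with
\begin{align}\notag
d=48n,\quad n_{1}=16n-4j,\quad n_{2}=2j,\quad n_{4}=8n.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
An elliptic curve has connected \'etale covers of every degree. It
also has a connected double cover branched exactly at any given set
of even cardinality, possibly empty.

For (i), start with the smooth model of $y^{4}=t(t-1)^{2}$. It is
totally ramified over $0$ and $\infty$, it has two points of index
two over $1$, and its genus is one. Take an \'etale cover of degree
$n$, followed by a double cover branched at $2j$ of the $2n$ points
over $1$.

For (ii), let $\alpha=(1\,2\,3\,4)$ and $\beta=(3\,4\,5\,6)$. The
permutations $\alpha,\alpha^{-1},\beta,\beta^{-1}$ generate a
transitive group and have trivial product. They define a connected
cover of $\pp_{1}$ of degree six, branched over the fourth roots of
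unity, with profile $(4,1,1)$ over each. Its genus is one by the
Hurwitz formula. Composing with $t\mapsto t^{4}$, we get an
admissible map of degree $24$ with $n_{1}=8$, $n_{2}=0$ and
$n_{4}=4$. Take an \'etale cover of degree $n$, followed by a double
cover branched at $2j$ of the $8n$ points of index one over $1$.
\end{proof}

Let $X_{n,j}$ and $X'_{n,j}$ be the coverings given by (i) and (ii)
respectively. By (\ref{formula}),
\begin{align}\label{ratios}
\nu(X_{n,j})=\frac{1}{3}+\frac{4n-3j}{6n},\qquad
\nu(X'_{n,j})=\frac{4}{3}-\frac{j}{6n}.
\end{align}
These numbers exhaust the rationals in $[1/2,1]$ and in $[2/3,4/3]$.
To reach the smaller values of $\nu$, we add ramification of odd
order along parts of the boundary.

\begin{lemma}\label{roots}
Let $G$ be one of the divisors $T_{0}-T_{2}$, $T_{1}-T_{3}$, $V-H$,
and let $r\geq1$. There is a covering of $(Z,B)$ whose ramification
index is $r$ along every component over the support of $G$, and is
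one along the rest of the boundary.
\end{lemma}

\begin{proof}
Each of the six intersection points lies on as many positive as
negative components of $G$. Thus $G$ is the total transform of the
divisor $G_{A}$ on $A$ given by the same expression. Multiplication
by $r$ acts on $H^{2}(A,\zz)$ as $r^{2}$, and $\textrm{Pic}^{0}(A)$
is divisible, so $[r]^{*}G_{A}$ is divisible by $r$ in
$\textrm{Pic}(A)$. Let $Z'\rightarrow Z$ be the \'etale cover induced
by $[r]$. There is then a rational function on $Z'$ whose divisor is
congruent modulo $r$ to the pull back of $G$. Adjoining its $r$-th
root gives the required covering.
\end{proof}

\begin{proposition}\label{allslopes}
Every rational number in $(0,1]$ equals $\nu(X)$ for a covering
$(X,D)$ of $(Z,B)$ with $K_{X}$ ample.
\end{proposition}

\begin{proof}
Fix odd positive integers $r_{1},r_{2},r_{3}$, and apply Lemma
\ref{roots} to $T_{0}-T_{2}$, $T_{1}-T_{3}$ and $V-H$ with these
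indices. Over $Z\backslash B$, form the fiber product of the three
resulting covers with $X_{n,j}$. Let $(X,D)$ be the covering defined
by any connected component. It has ample canonical class by Fact
\ref{ample}.

The ramification index of a fiber product is the least common
multiple of the indices of the factors, and the indices of
$X_{n,j}\rightarrow Z$ are powers of two. Hence
$X\rightarrow X_{n,j}$ has constant index $r_{1}$ over $T_{0}+T_{2}$,
$r_{2}$ over $T_{1}+T_{3}$ and $r_{3}$ over $V+H$. By Fact
\ref{cover} and Lemma \ref{change},
\begin{align}\notag
\nu(X)=\frac{y}{2}\Big(\frac{1}{r^{2}_{1}}+\frac{1}{r^{2}_{2}}\Big)
+\frac{1}{3r^{2}_{3}},\qquad y=\frac{4n-3j}{6n}.
\end{align}
Here $y$ is an arbitrary rational number in $[1/6,2/3]$. So $\nu(X)$
takes every rational value in an interval $I(r_{1},r_{2},r_{3})$, and
we find
\begin{align}\notag
I(r,r,r)&=\Big[\frac{1}{2r^{2}},\frac{1}{r^{2}}\Big], &
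I(1,1,3)&=\Big[\frac{11}{54},\frac{19}{27}\Big],\\ \notag
I(1,5,5)&=\Big[\frac{1}{10},\frac{9}{25}\Big], &
I(3,5,5)&=\Big[\frac{7}{270},\frac{43}{675}\Big].
\end{align}
Since $(r+2)^{2}<2r^{2}$ for $r\geq5$, the intervals $I(r,r,r)$ with
$r$ odd cover
\begin{align}\notag
(0,1/25]\cup[1/18,1/9]\cup[1/2,1].
\end{align}
The first gap is contained in $I(3,5,5)$, and the second in
$I(1,5,5)\cup I(1,1,3)$.
\end{proof}

\section{The case of fixed boundary}\label{boundary}

In this section $A=\cc^{2}/\Lambda$, where $\Lambda=\zz[\tau]^{2}$
and $\tau=e^{\frac{\pi i}{3}}$. Hirzebruch's arrangement \cite{Hir}
consists of the curves
\begin{align}\notag
C_{1}:\ w=0,\qquad C_{2}:\ z=0,\qquad C_{3}:\ w=z,\qquad
C_{4}:\ w=\tau z.
\end{align}
Any two of them meet transversally, and only at the origin. The
associated pair $(Z,B)$ of Abelian type has $c_{2}(Z)=1$ and four
boundary components $B_{i}$, with $B^{2}_{i}=-1$.

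By Fact \ref{cover}, an \'etale cover of degree $r$ on which $B_{i}$
stays connected multiplies its self-intersection by $r$, while a
cyclic cover of degree $r$ totally branched along it divides the
self-intersection by $r$. We want to perform both operations on the
four curves at once. The following lemma makes this possible.

\begin{lemma}\label{isogeny}
Let $r\geq2$ divide $b^{2}+1$, and let
\begin{align}\notag
G=C_{1}-C_{2}+bC_{3}-bC_{4}.
\end{align}
There is an isogeny $q:A'\rightarrow A$ of degree $r$ such that each
$q^{-1}(C_{i})$ is connected and $q^{*}G$ is divisible by $r$ in
$\textrm{Pic}(A')$.
\end{lemma}

\begin{proof}
Write $G=\sum m_{i}C_{i}$. The $m_{i}$ are units modulo $r$, and
their sum is zero. Since $C^{2}_{i}=0$ and $C_{i}\cdot C_{j}=1$ for
$i\neq j$, we have
\begin{align}\notag
G\cdot C_{i}=-m_{i},\qquad G^{2}=-\sum_{i}m^{2}_{i}=-2(b^{2}+1).
\end{align}
Regard the class of $G$ as an integral alternating form $\xi$ on
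$\Lambda$. Its Pfaffian is $\pm G^{2}/2$, which vanishes modulo $r$.
If $\Lambda_{i}\subset\Lambda$ is the lattice of $C_{i}$, the value
of $\xi$ on a basis of $\Lambda_{i}$ is $\pm G\cdot C_{i}$, which is
a unit modulo $r$.

Let a bar denote reduction modulo $r$. As $\overline{\xi}$ is
unimodular on $\overline{\Lambda}_{1}$, there is an orthogonal
splitting $\overline{\Lambda}=\overline{\Lambda}_{1}\oplus R$ with
$R$ free of rank two over $\zz/r$. The vanishing of the Pfaffian
forces $\overline{\xi}$ to vanish on $R$. So $R$ is the radical of
$\overline{\xi}$, and the form descends to
$S=\overline{\Lambda}/R\simeq(\zz/r)^{2}$. Each
$\overline{\Lambda}_{i}$ is nondegenerate, so it meets $R$ trivially
and maps isomorphically onto $S$.

Let $\Lambda'\subset\Lambda$ be the inverse image of a cyclic
subgroup of order $r$ in $S$, and put $A'=\cc^{2}/\Lambda'$. Then
$\Lambda'$ has index $r$. We have $\Lambda'+\Lambda_{i}=\Lambda$,
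which says that $q^{-1}(C_{i})$ is connected. An alternating form
vanishes on a cyclic group, so $q^{*}\xi$ is divisible by $r$ in
$H^{2}(A',\zz)$. The quotient class has type $(1,1)$, hence it is the
class of a line bundle. We conclude by the divisibility of
$\textrm{Pic}^{0}(A')$.
\end{proof}

\begin{proposition}\label{fourcusps}
For $r$ as in Lemma \ref{isogeny}, there is a covering $(X,D)$ of
$(Z,B)$ of degree $r^{2}$ such that $K_{X}$ is ample and $D$ has four
components, each of self-intersection $-1$.
\end{proposition}

\begin{proof}
Let $Z'\rightarrow Z$ be the \'etale cover induced by $q$. The
inverse image $B'_{i}$ of $B_{i}$ is connected, with
$(B'_{i})^{2}=-r$. Because $\sum m_{i}=0$, the total transform of
$q^{*}G$ on $Z'$ is $\sum m_{i}B'_{i}$, with no exceptional
component. By Lemma \ref{isogeny}, there is a rational function $h$
on $Z'$ with
\begin{align}\notag
\textrm{div}(h)\equiv\sum_{i}m_{i}B'_{i}\pmod r.
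\end{align}
Let $X$ be the normalization of $Z'$ in the field obtained by
adjoining $h^{1/r}$. The $m_{i}$ are units modulo $r$, so
$X\rightarrow Z'$ has degree $r$, is totally ramified along each
$B'_{i}$, and is \'etale elsewhere. Over $B'_{i}$ there is therefore
one curve, of self-intersection $-1$ by Fact \ref{cover}. The
canonical class is ample by Fact \ref{ample}.
\end{proof}

\section{Proof of the main theorems and conclusions}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{first}]
By (\ref{basic}) the slope is $3-\nu$. Proposition \ref{allslopes}
gives all rational slopes in $[2,3)$, with ample canonical class. By
(\ref{ratios}), the surfaces $X'_{n,j}$ give all rational slopes in
$[5/3,7/3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The surface of Proposition \ref{fourcusps} has $c_{2}=r^{2}$ and
$D^{2}=-4$. By (\ref{basic}), it has $\chi=(r^{2}-1)/3$ and
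$K^{2}=9\chi-1$. For the general case, take a connected \'etale cover
of degree $\delta$, which exists by Fact \ref{ample}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
We may assume $\varepsilon\leq1$. Set $x=\chi/\delta\geq1$. The
numbers $x_{b}=((b^{2}+1)^{2}-1)/3$ tend to infinity, and
$x_{b+1}/x_{b}$ tends to one. So there is $M>1$ such that every
$x\geq M$ satisfies $|x_{b}-x|\leq\varepsilon x$ for some $b\geq1$.
In this case, Theorem \ref{second} with $r=b^{2}+1$ gives a surface
with $\delta(X)=\delta$ and $\chi(\mathcal{O}_{X})=\delta x_{b}$, as
required.

Suppose now that $x\leq M$. By (\ref{basic}), we have
$\nu=4/(3\chi/\delta+1)$ for any toroidal compactification. Thus the
surfaces of Proposition \ref{allslopes} realize every rational value
of $\chi/\delta$ which is at least one. Choose finitely many of them,
say $Y_{1},\dots,Y_{l}$ with ratios $y_{1},\dots,y_{l}$, so that each
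$x\in[1,M]$ satisfies $|x/y_{k}-1|\leq\varepsilon/3$ for some $k$.
Let $\chi_{0}=3\varepsilon^{-1}\max_{k}\chi(\mathcal{O}_{Y_{k}})$. If
$\chi\geq\chi_{0}$, Fact \ref{ample} provides an \'etale cover $X$ of
$Y_{k}$ with $|\chi(\mathcal{O}_{X})/\chi-1|\leq\varepsilon/3$. Then
\begin{align}\notag
\frac{\delta(X)}{\delta}=\frac{\chi(\mathcal{O}_{X})}{\chi}\cdot\frac{x}{y_{k}}
\end{align}
differs from one by at most $\varepsilon$.
\end{proof}

The two surfaces we started from are Picard modular \cite{Hol1},
\cite{Hol2}. So all the lattices constructed here are arithmetic, and
they lie in two commensurability classes. Note also that the surfaces
$X_{n,j}$ have ample canonical class and
\begin{align}\notag
(\chi,K^{2})=(12n+2j,\ 96n+24j),\qquad 0\leq j\leq n.
\end{align}
These are all the nonzero points of a sublattice of index $96$ in the
sector $8\chi\leq K^{2}\leq\frac{60}{7}\chi$. Hence a positive
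proportion of the pairs allowed for minimal surfaces of general type
is realized exactly by compactifications of ball quotients.

Our results stop short of a complete solution of the geography
problem for toroidal compactifications. Theorem \ref{third} is
asymptotic, and it does not decide whether an individual pair occurs.
In negative signature we reach only the slopes in $[5/3,2)$. Every
toroidal compactification has slope at least $-1$, because a surface
with $\chi<0$ is ruled over a curve of genus at least two and
contains no elliptic curve. We do not know whether the slopes are
dense in any subinterval of $[-1,5/3]$.

\end{document}
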